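\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{div}
\newcommand{\tensor}{\otimes}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{ack*}{Acknowledgments}
\begin{document}

\title[Cycles in transcendence degree One]
{Cycles in transcendence degree One\\ and a $p$-adic Residue}
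\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Green, Griffiths and Paranjape proved that a surface over a number field
 with a non-zero regular $2$-form has a non-torsion Albanese kernel over
 $\overline{\bbQ(t)}$. We give a short proof that exhibits the cycle. Up to
 a cycle on a hyperplane section, it is the point with local coordinates
 $(t,\sqrt p/t)$ for a suitable prime $p$. It is detected by one residue,
 computed modulo $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a smooth projective surface over an algebraically closed field
of characteristic zero. We write $\CH^2(S)$ for its group of zero-cycles
modulo rational equivalence, $F^1\CH^2(S)$ for the classes of degree zero,
and $F^2\CH^2(S)$ for the kernel of the Albanese map
\[ F^1\CH^2(S)\to\Alb(S). \]
(One may also define $F^2$ by the $l$-adic Abel--Jacobi map. As recalled
in \cite{GGP}, this gives the same group with rational coefficients; see
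\cite{Raskind}.) Over $\bbC$, Mumford \cite{Mumford} showed that the kernel
is very large when $p_g(S)\neq0$. Over $\overline{\bbQ}$ the opposite is
expected.
\begin{conj}[Bloch--Beilinson]
 The Albanese kernel of a surface over $\overline{\bbQ}$ vanishes.
\end{conj}
Schoen and Nori (see \cite{Schoen}) found surfaces for which one
transcendental parameter already makes the kernel non-zero. Green,
Griffiths and Paranjape \cite{GGP} proved that this happens for every
surface with $p_g\neq0$. They restrict a component of Murre's decomposition
of the diagonal to a pencil of curves, and show that its $l$-adic
Abel--Jacobi invariant is non-zero on the generic member. They then
specialise to a number field by Terasoma's lemma, which rests on Hilbert's
irreducibility theorem. Kahn's refinement to Griffiths groups \cite{Kahn}
also proceeds by specialisation in a pencil.

Here we write the cycle down and test it directly, so none of these steps
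is needed. The tools are Serre duality and Bloch's formula
$\CH^2=\HH^2(\calK_2)$ for smooth schemes over a discrete valuation ring.

Section~1 deals with surfaces over $\bbZ_p$, for a prime $p\geq5$. Put
$\pi=\sqrt p$ and $\Lambda=\bbZ_p[\pi]$, and let
\[
  R=\Bigl\{\sum_{i\in\bbZ}a_it^i : a_i\in\Lambda,\
      a_i\to0\text{ as }i\to-\infty\Bigr\}
\]
be the $p$-adic completion of $\Lambda[[t]][1/t]$. This is a complete
discrete valuation ring with uniformiser $\pi$ and residue field
$\kappa=\bbF_p((t))$. Let $E$ be its field of fractions.
\begin{propn}\label{MainProp}
 Let $\calS$ be a smooth projective surface over $\bbZ_p$ with
 geometrically connected fibres, and $\calD\subset\calS$ a divisor smooth
 over $\bbZ_p$. Suppose that $\omega\in\HH^0(\calS,\Omega^2_{\calS/\bbZ_p})$
 does not vanish at a point $s\in\calS(\bbF_p)$, and let $(p,x,y)$ be the
 maximal ideal of $\calO_{\calS,s}$. Let $z\in\calS(E)$ be the point given by
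 \[
   \widehat{\calO}_{\calS,s}=\bbZ_p[[x,y]]\to R,\qquad
   x\mapsto t,\quad y\mapsto\pi/t .
 \]
 Then no non-zero multiple of $z$ is rationally equivalent on $\calS_E$ to
 a cycle supported on $\calD_E$.
\end{propn}
The substitution makes sense because $\sum_j a_j(t)(\pi/t)^j$ converges in
$R$ for any $a_j\in\bbZ_p[[t]]$. To prove the proposition we compare $z$
with its conjugate under $\pi\mapsto-\pi$, by means of a homomorphism from
$\CH^2(\calS_R)$ to $\Lambda$. As $\Lambda$ has no torsion, a cycle has
infinite order as soon as its image is non-zero modulo $p$. Modulo $p$ the
ring $R$ becomes the dual numbers over $\kappa$, and the computation is one
of first order.

In Section~2 we choose a prime of good reduction and deduce the theorem.
\begin{thm}[Green--Griffiths--Paranjape]\label{MainThm}
 Let $F$ be a number field and $K$ an algebraic closure of $F(t)$. Every
 smooth projective surface $S$ over $F$ with $p_g(S)\neq0$ satisfies
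 $F^2\CH^2(S_K)\tensor\bbQ\neq0$.
\end{thm}

\begin{ack*}
The method of detecting zero-cycles by sending a symbol $\{f,g\}$ to
$\log f\,d\log g$ is Bloch's \cite{BlochArt}, who used it for nilpotent
thickenings in characteristic zero. For $p$-adic thickenings see Bloch,
Esnault and Kerz \cite{BEK}. The formula of Lemma~\ref{Symbol} is modelled
on Kato's syntomic symbol \cite{Kato}, with the conjugation $\pi\mapsto-\pi$
in place of a lift of Frobenius. Residues of such expressions are familiar
from explicit reciprocity laws and from the Contou-Carr\`ere symbol. We know
of no earlier application of these ideas to Theorem~\ref{MainThm}.
\end{ack*}

\section{Surfaces over the $p$-adic Integers}

If $B$ is a $p$-adically complete $\Lambda$-algebra without $p$-torsion, the
usual series defines a homomorphism $\log:1+\pi B\to\pi B$. Since $p\geq5$,
we have $\log(1+\pi b)\equiv\pi b \pmod p$.
\begin{lemma}\label{Symbol}
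 Let $\partial$ be a $\Lambda$-linear derivation of such a ring $B$, and
 $f\mapsto\bar f$ a ring automorphism that is the identity modulo $\pi$.
 For units $f$ and $g$ put
 \[
   \rho(f,g)=\log(\bar f/f)\,\frac{\partial\bar g}{\bar g}
            -\log(\bar g/g)\,\frac{\partial f}{f}.
 \]
 Then $\rho$ is a homomorphism in each variable, and
 $\rho(f,g)\in\partial B$ if $f+g=1$.
\end{lemma}
\begin{proof}
 The first assertion is clear. Suppose that $f+g=1$. In the $p$-adic
 completion of $B[u]$, with $\partial u=0$, put
 \begin{align*}
   f_u&=f+u(\bar f-f), & L&=\log(f_u/f),\\
   g_u&=g+u(\bar g-g), & M&=\log(g_u/g),
 \end{align*}
 and denote $d/du$ by a prime. From $f_u+g_u=1$ we get
 $f_u'\,\partial g_u=g_u'\,\partial f_u$. Division by $f_ug_u$ gives
 $L'(\partial g/g+\partial M)=M'(\partial f/f+\partial L)$. Hence the series
 $P=L(\partial g/g+\partial M)-M\,\partial f/f$ satisfies
 \[ P'=M'\,\partial L+L\,\partial M'=\partial(LM'). \]
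 Now $P(0)=0$ and $P(1)=\rho(f,g)$. So
 $\rho(f,g)=\partial\int_0^1LM'\,du$, provided that the termwise integral
 converges in $B$. The term of $LM'$ of degree $k-1$ contributes to the
 integral a $B$-linear combination of the numbers $\pi^k/(jk)$ with
 $1\leq j<k$. Their $p$-adic valuations are at least
 $k/2-2\lfloor\log_5k\rfloor$, which is positive and tends to infinity.
\end{proof}

We take the data of Proposition~\ref{MainProp} and put $X=\calS_R$. Let
$\CH^2(X)$ be the group of cycles of codimension two on $X$ modulo rational
equivalence. Let $\calK_2$ be the quotient of the Zariski sheaf
$\calO_X^*\tensor_{\bbZ}\calO_X^*$ by the relations $\{f,g\}=0$ for $f+g=1$.
The residue fields of $X$ are infinite, so this is also the sheaf of
Quillen's $K_2$ (see \cite{vdK}).

We recall Bloch's formula. On a scheme $X$ smooth over a discrete valuation
ring, $\calK_2$ has a flasque resolution whose sections over a connected
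open set $U$ are
\[
  K_2(k(U))\xrightarrow{\ \text{tame}\ }\bigoplus_{w\in U^{(1)}}k(w)^*
  \xrightarrow{\ \Div\ }\bigoplus_{w\in U^{(2)}}\bbZ,
\]
where $U^{(i)}$ is the set of points of codimension $i$ (see
\cite{BlochGersten}, or \cite{GL} together with \cite{DS}). Thus
$\CH^2(X)=\HH^2(X,\calK_2)$.

We need this identification explicitly in one case. Let $Z\subset X$ be an
integral closed subscheme of codimension two whose ideal is $(f,g)$ on some
open set $U\supset Z$. For any abelian sheaf $\mathcal G$, the
Mayer--Vietoris boundary for $U\setminus Z=U_f\cup U_g$ and excision give a
map, natural in $\mathcal G$,
\[
 \delta:\mathcal G(U_{fg})\to\HH^1(U\setminus Z,\mathcal G)
   \to\HH^2_Z(X,\mathcal G)\to\HH^2(X,\mathcal G).
\]
In the resolution above, the first arrow sends $\{f,g\}$ to its tame symbol
along $f=0$, which is the restriction of $g^{\pm1}$. The second takes the
divisor of this function. So, once the sign in Bloch's formula is fixed,
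$[Z]=\delta\{f,g\}$.

The ring $R$ has an involution $\sigma$ that replaces $\pi$ by $-\pi$ in
each coefficient, and a derivation $\partial=d/dt$. The coefficient of
$t^{-1}$ defines $\res:R\to\Lambda$, and $\res\circ\,\partial=0$. Acting
through $R$, they give an involution $\sigma$ of $X$ and a derivation
$\partial$ of $\calO_X$. Since $\sigma$ is the identity on the special fibre
$X_\kappa$, it acts on the sheaves $\calO_n=\calO_X/p^n$, which are
supported there. Lemma~\ref{Symbol} therefore applies, with
$\bar f=\sigma f$, to $B=\varprojlim\calO_n(U)$ for each affine open set
$U\subset X$. We obtain compatible maps of sheaves
\[ \rho:\calK_2\to\calO_n/\partial\calO_n . \]

Coherent cohomology in the top degree commutes with base change, so
\[ \HH^2(X,\calO_n)=\HH^2(\calS,\calO_\calS)\tensor_{\bbZ_p}R/p^n, \]
with $\partial$ acting on the second factor. Using the trace map
$\Tr:\HH^2(\calS,\Omega^2_{\calS/\bbZ_p})\to\bbZ_p$ of Serre duality, define
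\[
  \tau_n:\HH^2(X,\calO_n)\to\Lambda/p^n,\qquad
  \alpha\tensor r\mapsto\Tr(\alpha\omega)\res(r).
\]
This vanishes on the image of $\partial$. The functor $\HH^2$ is right exact
on abelian sheaves on the two-dimensional Noetherian space $X_\kappa$, so
$\tau_n$ factors through $\HH^2(X,\calO_n/\partial\calO_n)$. Composing with
$\rho$ and passing to the limit over $n$, we obtain a homomorphism
\[ I:\CH^2(X)=\HH^2(X,\calK_2)\to\Lambda . \]
For $Z$, $f$ and $g$ as above, the naturality of $\delta$ gives
\begin{equation}\label{Formula}
  I(Z)\equiv\tau_n\,\delta\bigl(\rho(f,g)\bigr)\pmod{p^n}.
\end{equation}

Let $Z_+$ be the section of $X$ with generic point $z$, and put
$Z_-=\sigma Z_+$.
\begin{lemma}\label{Values}
 The homomorphism $I$ has the following properties.
 \begin{enumerate}
 \item If $Z$ is the closure in $X$ of a closed point of $\calD_E$, then
   $I(Z)=0$.
 \item $I(Z_+-Z_-)\neq0$.
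 \end{enumerate}
\end{lemma}
\begin{proof}
 (1) The scheme $Z$ is integral and finite over the complete ring $R$, hence
 local. So every neighbourhood of its closed point contains it. Also, $Z$ is
 a divisor on the regular scheme $\calD_R$. On a small enough neighbourhood
 its ideal is therefore $(f,g)$, where $f$ is a local equation of $\calD$ in
 $\calS$. As $f$ is defined over $\bbZ_p$, we have $\bar f=f$ and
 $\partial f=0$. Thus $\rho(f,g)=0$, and $I(Z)=0$ by \eqref{Formula}.

 (2) The map $(x,y)$ to $\bbA^2_{\bbZ_p}$ is \'etale near $s$. So $Z_\pm$ is
 defined, in a neighbourhood of itself, by $x-t$ and $y\mp\pi/t$. We have
 \[
   \rho(x-t,\;y\mp\pi/t)=\frac1{x-t}\log\frac{y\pm\pi/t}{y\mp\pi/t}
   \equiv\pm\frac{2\pi}{t}\cdot\frac1{(x-t)y}\pmod p .
 \]
 The right side is a section of $\pi\calO_1\cong\calO_{X_\kappa}$. On the
 cohomology of this sheaf, $\tau_1$ is given by
 $\pi\beta\mapsto\pi\res\Tr(\beta\omega)$, where $\Tr$ is now the trace map
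 of the surface $X_\kappa$ over $\kappa$.

 The two sections meet $X_\kappa$ in the same $\kappa$-point $q$, at which
 $x-t$ and $y$ are local parameters. Write $\omega=h(x,y)\,dx\wedge dy$
 modulo $p$, with $h\in\bbF_p[[x,y]]$. By hypothesis $h(0,0)\neq0$. The
 trace of a class supported at $q$ is its residue at $q$ (see \cite{RD}), so
 \[
   \Tr\,\delta\Bigl(\frac{\omega}{(x-t)y}\Bigr)=\epsilon\,h(t,0),
 \]
 where the sign $\epsilon$ depends only on conventions. By \eqref{Formula},
 \[
   I(Z_+-Z_-)\equiv4\epsilon\pi\res\frac{h(t,0)}{t}
     =4\epsilon\pi\,h(0,0)\not\equiv0\pmod p. \qedhere
 \]
\end{proof}

Suppose now that $Nz-d=\sum\Div_{C_i}(f_i)$ for an integer $N$, a zero-cycle
$d$ on $\calD_E$ and rational functions $f_i$ on curves
$C_i\subset\calS_E$. Taking the divisors of the $f_i$ on the closures of the
$C_i$ in $X$, we get
\[ NZ_+=W+V\quad\text{in }\CH^2(X), \]
where $W$ is the closure of $d$ and $V$ is supported on $X_\kappa$. Since
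$\sigma V=V$, this gives $N(Z_+-Z_-)=W-\sigma W$. By Lemma~\ref{Values}(1),
$I$ vanishes on both $W$ and $\sigma W$. Hence $N\,I(Z_+-Z_-)=0$ in
$\Lambda$, and Lemma~\ref{Values}(2) forces $N=0$. This establishes
Proposition~\ref{MainProp}.

\section{Surfaces over a Number field}

Let $S$ be as in Theorem~\ref{MainThm}. A finite extension of $F$ does not
change $K$. After such an extension and the choice of a component, we may
assume that $S$ is geometrically connected and has a rational point $s_0$ at
which some regular $2$-form $\omega$ does not vanish. Choose local
parameters $x,y$ at $s_0$ and a smooth hyperplane section $D$, all over $F$.

For a suitable integer $m$ these data extend over $\calO_F[1/m]$, in such a
way that $S$ and $D$ remain smooth and projective, $x$ and $y$ are \'etale
coordinates vanishing along the section $s_0$, and $\omega$ vanishes nowhere
on that section. Infinitely many primes split completely in $F$. Take one,
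$p\geq5$, that does not divide $m$, and embed $\calO_F[1/m]$ in $\bbZ_p$.
Proposition~\ref{MainProp} then applies, with $s$ the reduction of $s_0$,
and provides a point $z\in S(E)$.

We realise $K$ as the algebraic closure of $F(t)$ in an algebraic closure of
$E$. The \'etale map $(x,y)$ is defined over $F$ and sends $z$ to
$(t,\sqrt p/t)\in\bbA^2(K)$. Its fibres are finite, so $z\in S(K)$.

By the Lefschetz hyperplane theorem, the Jacobian of $D$ maps onto
$\Alb(S)$. So there is a zero-cycle $d$ of degree one on $D_K$ with
\[ \xi=z-d\in F^2\CH^2(S_K). \]
Suppose that $N\xi=0$ for some $N\neq0$. The cycle $d$ and a rational
equivalence between $Nz$ and $Nd$ are then defined over a finite extension
$E'$ of $E$. Pushing forward to $S_E$, we find that $[E':E]Nz$ is rationally
equivalent to a cycle supported on $D_E$, contrary to
Proposition~\ref{MainProp}. Hence $\xi$ has infinite order, and
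Theorem~\ref{MainThm} follows.

\end{document}
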